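\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\Hc}{\mathcal H_\infty}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\title[Shrinking targets and spiral traps]{A short proof of the Ghosh--Nandi theorems on shrinking targets and spiral traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Nandi estimated the Hausdorff dimension of the set of geodesics in a negatively curved manifold which come exponentially close to a totally geodesic submanifold, or follow it for a linear amount of time, infinitely often. We give a short proof of their results. The mass transference step and the large intersection property both come from one application of dominated convergence and one of Baire's theorem. No equidistribution or counting of cosets is needed, and the formula for spiral traps is obtained for every complete manifold of curvature at most $-1$.
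\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The metric theory of geodesics that return ever closer to a given object goes back to Sullivan's logarithm law \cite{Sul82}. For a submanifold $N$ of a negatively curved manifold $M$, one may ask how many geodesic rays from a point $x_0$
\begin{enumerate}
\item enter smaller and smaller neighbourhoods of $N$ at a prescribed rate (\emph{shrinking targets});
\item stay near $N$ for prescribed, growing lengths of time (\emph{spiral traps}).
\end{enumerate}
Hausdorff dimensions for (1) were studied by Meli\'an and Pestana \cite{MP} when the target is a cusp, and by Hersonsky and Paulin \cite{HP01} when it is a point. The zero-one law for (2) is in \cite{HP10}. Ghosh and Nandi \cite{GN} treated the dimension in both problems for convex submanifolds, and the purpose of this note is to simplify the proof of their theorems.

We begin with the model case, Theorems 1.1 and 1.2 of \cite{GN}. The general statements are in \S\ref{sec:geo}. Let $\gamma_\xi$ be the geodesic ray with initial direction $\xi$ in the unit tangent sphere $SM_{x_0}$. For $\tau\ge0$ and $\epsilon>0$ put
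\[
E_N^\tau=\left\{\xi\in SM_{x_0}\;\middle|\;
\begin{tabular}{@{}l@{}}
for some $C>0$, there are arbitrarily large $t$\\
with $\gamma_\xi(t)\in B(N,Ce^{-\tau t})$
\end{tabular}\right\},
\]
\[
S_N^\tau=\left\{\xi\in SM_{x_0}\;\middle|\;
\begin{tabular}{@{}l@{}}
for arbitrarily large $t$, the segment $\gamma_\xi|_{[t,t+\tau t]}$ lifts\\
into the open $\epsilon$-neighbourhood of a lift of $N$
\end{tabular}\right\}.
\]
Lifts are to the universal cover. For compact $N$ and small $\epsilon$, the last condition just says that the segment lies in $B(N,\epsilon)$.

\begin{thm}\label{intro:target}
Let $M$ be a closed $n$-manifold of constant curvature $-1$, and $N$ a closed totally geodesic submanifold of dimension $0\le s\le n-1$. Then
\[
\dimH E_N^\tau=\frac{n-1+\tau s}{1+\tau}.
\]
\end{thm}

\begin{thm}\label{intro:spiral}
If moreover $s\ge1$, then
\[
\dimH S_N^\tau=\frac{n-1+\tau(s-1)}{1+\tau}.
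\]
\end{thm}

These are contained in Theorems \ref{target} and \ref{spiral}, which correspond to \cite[Theorems 4.10 and 4.9]{GN}. We state explicitly some conventions that appear only in the proofs of \cite{GN}; see Remark \ref{hyp}. The zero-one laws of that paper are not discussed here.

\subsection{From geodesics to Diophantine approximation}
Both sets are limsup sets in the visual boundary, and the difficulty is to bound their dimension from below. This calls for a mass transference principle, in the sense of Beresnevich and Velani \cite{BV}, for sets that are not balls. In \cite{GN} it is approached by an inductive Cantor construction of a point that escapes a given cover, following \cite{BS,MP}. Other such principles are due to Allen and Baker \cite{AB} and to Koivusalo and Rams \cite{KR}. The simplest treatments we know are the following. Eriksson-Bique \cite{EB} iterates covering lemmas. He \cite{He} works with a class of sets of large Hausdorff content in every ball, and shows that it is closed under countable intersections. Persson \cite{Per}, building on \cite{PR}, combines Vitali's lemma and Riesz energies with Falconer's theorem \cite{Fal}. His method is the closest to ours.

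We also look for a point escaping a given cover by balls $B(x_i,r_i)$. The potential
\[
P=\sum_i r_i^\sigma\, d(\cdot,x_i)^{-\sigma}
\]
is at least $1$ on the cover. By dominated convergence, a typical point can be moved slightly into any of the open sets defining the limsup set, with almost no increase of $P$. Baire's theorem then gives a point of the limsup set at which $P<1$. This argument has no induction on scales, covering lemma or dyadic decomposition, and does not require Ahlfors regularity. Its two devices are classical in potential theory, where they show that sets of small dimension are polar and that the fine topology is a Baire space. Unlike \cite{BV,EB,He}, it says nothing about Hausdorff measure at the critical exponent, which the theorems above do not need.

Since points are moved one at a time, the geometry is simpler too. The counting of cosets in \cite[Lemma 4.4]{GN}, which supplies targets that are met transversally, is replaced by the minimality of the action on the limit set.

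\subsection{Large intersections}
Baire's theorem handles countably many targets as easily as one. So the large intersection phenomenon of Falconer \cite{Fal}, which has a separate proof in \cite{GN}, needs no further work. The following is a consequence of Theorem \ref{simul} and the two theorems above.

\begin{thm}\label{intro:lip}
For fixed $M$ and $x_0$, any countable family of sets from Theorems \ref{intro:target} and \ref{intro:spiral} has an intersection whose dimension is the infimum of their dimensions.
\end{thm}

\subsection*{Structure of the paper}
Section \ref{sec:pre} collects standard facts on the boundary. Section \ref{sec:dio} proves the transference theorem, and Section \ref{sec:geo} applies it to geodesics. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the scales and points being varied, and $A\approx B$ if also $B\lesssim A$.

\section{Preliminaries}\label{sec:pre}

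Let $M=\Gamma\backslash X$ be a complete connected manifold of dimension $n\ge2$ and sectional curvature at most $-1$, with universal cover $(X,\rho)$. Fix a lift $o$ of $x_0$ and put $|g|=\rho(o,go)$. The critical exponent is
\[
v_\Gamma=\limsup_{t\to\infty}\frac1t\log\#\{g\in\Gamma:|g|\le t\}.
\]
We identify $SM_{x_0}$ with $\partial X$, and write $\xi_t$ for the point at time $t$ on the ray from $o$ to $\xi$. The \emph{conical limit set} is the $\Gamma$-invariant Borel set
\[
L_\Gamma=\{\xi\in\partial X:\liminf_{t\to\infty}\rho(\xi_t,\Gamma o)<\infty\}.
\]

\subsection{The visual metric}
We refer to \cite{Bou,BH} for background. The function
\[
d(x,y)=\exp\tfrac12\big(\rho(x,y)-\rho(o,x)-\rho(o,y)\big)
\]
extends continuously to $\overline X=X\cup\partial X$. On $\partial X$ it is a metric, and all dimensions refer to it. In constant curvature $-1$ it is the sine of half the angle at $o$. By hyperbolicity there is $K\ge1$ with
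\begin{equation}\label{ultra}
d(x,z)\le K\max\{d(x,y),d(y,z)\}\qquad(x,y,z\in\overline X).
\end{equation}
As $d(\xi,\xi_t)=e^{-t}$, it follows that $\rho(\xi_t,y)\lesssim1$ implies $d(\xi,y)\lesssim e^{-t}$, and that the converse holds when $t=\rho(o,y)$. Directly from the definition,
\begin{equation}\label{conf}
d(gx,gy)\ge e^{-|g|}d(x,y),\qquad d(go,gx)\,d(g^{-1}o,x)=e^{-|g|}.
\end{equation}

For $\xi\ne\eta$ in $\partial X$ put $\ell_t=\rho(\xi_t,\eta_t)$. As $t\to\infty$, the ratio $\sinh(\ell_t/2)/\sinh t$ increases to $d(\xi,\eta)$ by the CAT($-1$) inequality, and $e^{\ell_t/2-t}$ decreases to it by the triangle inequality. Hence
\begin{equation}\label{thin}
e^{-t}\ell_t\le d(\xi,\eta)\le e^{\ell_t/2-t}.
\end{equation}
If the curvature is also at least $-a^2$, then $\sinh(a\ell_t/2)/\sinh(at)$ is non-increasing by Toponogov's theorem. So if $t\ge1$ and $\ell_t\lesssim1$, then $\ell_{t+u}\lesssim e^{au}\ell_t$ for $u\ge0$. Taking $e^{au}=\max\{1,1/\ell_t\}$ and using \eqref{thin} at time $t+u$, we get
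\begin{equation}\label{fat}
d(\xi,\eta)\lesssim e^{-t}\ell_t^{1/a}.
\end{equation}

\subsection{Hausdorff content and dimension}
In a compact metric space, $\Hc^\sigma(E)$ denotes the infimum of $\sum r_i^\sigma$ over countable covers of $E$ by closed balls $B(x_i,r_i)$ with $r_i>0$. If it is positive then $\dimH E\ge\sigma$. For upper bounds we use the usual \emph{covering bound}: if each $E_j$ is covered by $e^{pj+o(j)}$ sets of diameter $\lesssim e^{-qj}$, then $\dimH(\limsup E_j)\le p/q$.

Measures on compact spaces will be Borel probability measures, and their restrictions are normalised. Summing over dyadic annuli shows that if $m(B(x,u))\le Au^p$ for all $u>0$, then
\begin{equation}\label{annuli}
\int_{B(x,R)}d(\eta,x)^{-q}\,dm(\eta)\lesssim AR^{p-q}\qquad(0<q<p).
\end{equation}

\begin{defn}
Let $b\ge0$. A measure $m$ is \emph{$b$-Frostman} if $m(B(x,u))\lesssim u^b$ for all $x$ and $u>0$. It is \emph{$b$-spread at $(\xi,r)$}, with constant $C$, if it is carried by $B(\xi,Cr)$ and $m(B(x,u))\le C(u/r)^b$ for all $x$ and $u>0$.
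\end{defn}

\subsection{Measures on the limit set}
The group makes small copies of any measure. The argument is that of Sullivan's shadow lemma \cite{Sul79}.

\begin{lem}\label{copy}
Let $\nu$ be a $b$-Frostman measure on $\partial X$ which is not a point mass. If $g\in\Gamma$ and $\rho(\xi_t,go)\le R$, then some restriction of $g_*\nu$ is $b$-spread at $(\xi,e^{-t})$, with a constant depending only on $\nu$ and $R$.
\end{lem}

\begin{proof}
Fix two disjoint compact sets of positive $\nu$-measure. By \eqref{ultra}, $d(g^{-1}o,\cdot)\gtrsim1$ on one of them, say $J$. By \eqref{conf}, $d(go,\cdot)\lesssim e^{-|g|}\approx e^{-t}$ on $gJ$, so $d(\xi,\cdot)\lesssim e^{-t}$ there. Also $g^{-1}B(x,u)\subset B(g^{-1}x,e^{|g|}u)$ by \eqref{conf}. Thus the restriction to $gJ$ will do.
\end{proof}

The next lemma is due to Bishop and Jones \cite{BJ}; see \cite{Pau} for variable curvature. We include a proof for completeness. It is not needed for Theorems \ref{intro:target}--\ref{intro:lip}, where round measures can be used.

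\begin{lem}\label{bj}
If $\Gamma$ is non-elementary and $0<v<v_\Gamma$, then $L_\Gamma$ carries a $v$-Frostman measure.
\end{lem}

\begin{proof}
Fix $w\in(v,v_\Gamma)$, so that $\sum e^{-w|g|}=\infty$. By compactness there is $(\xi^+,\xi^-)\in(\partial X)^2$ such that the sum still diverges when $(go,g^{-1}o)$ is confined to any neighbourhood of this pair. Substituting $fg$ for $g$ changes the pair to $(f\xi^+,\xi^-)$, so we may assume $\xi^+\ne\xi^-$. Take $c>0$ with $K^2c<d(\xi^+,\xi^-)$ and let $D^\pm=\{x\in\overline X:d(x,\xi^\pm)\le c\}$. These sets are disjoint, they miss $o$, and $d>c$ on $D^+\times D^-$.

Consider the $g$ with $d(g^{\pm1}o,\xi^\pm)<c/K$ and $e^{-|g|}\le(c/K)^2$. By \eqref{ultra} and \eqref{conf}, $d(go,gx)\le Ke^{-|g|}/c$ for $x\notin D^-$. Hence $g(\overline X\setminus D^-)\subset D^+$, and likewise $g^{-1}(\overline X\setminus D^+)\subset D^-$. Put $J=D^+\cap\partial X$. The number of these $g$ with $T-1<|g|\le T$ is not $O(e^{vT})$. If $gJ$ meets $hJ$ for two of them, then $d(go,ho)\lesssim e^{-T}$, so $|g^{-1}h|\lesssim1$. For a suitable $T$ we can therefore select at least $e^{vT}$ of them for which the sets $gJ\subset J$ are disjoint.

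Draw $g_1,g_2,\dots$ independently and uniformly from this selection, and put $p_k=g_1\cdots g_k$. The sets $p_kJ$ strictly decrease, so $|p_k|\to\infty$. Since $p_k^{-1}o\in D^-$, \eqref{conf} gives $d(p_ko,\cdot)\le e^{-|p_k|}/c$ on $p_kJ$. So these sets shrink to a point of $L_\Gamma$. Its law is $v$-Frostman, because the possible sets $p_kJ$ have mass at most $e^{-vkT}$ and, by \eqref{conf}, mutual distances $\gtrsim e^{-kT}$.
\end{proof}

\section{Diophantine approximation}\label{sec:dio}

\subsection{A Jarn\'ik--Besicovitch theorem}
Fix a compact metric space $(Z,d)$, a non-empty Borel set $L\subset Z$ and a number $v>0$. One should think of $L$ as the set where a Dirichlet theorem holds, and of $v$ as its dimension.

\begin{defn}\label{access}
Let $0<\theta\le v$. An open set $U\subset Z$ is \emph{$\theta$-accessible} if for each $\xi\in L$ there is $C\ge1$ with the following property. For arbitrarily small $r>0$ there are $\delta\in(0,r]$ and a measure $\nu$ such that
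\begin{enumerate}
\item[(a)] $\nu$ is carried by $B(\xi,Cr)$, and $\nu(B(x,u))\le Cr^{-v}u^\theta$ for all $x\in Z$ and $u\ge\delta$;
\item[(b)] for each $\zeta\in\supp\nu$, the set $L\cap U$ carries a measure that is $v$-spread at $(\zeta,\delta)$ with constant $C$.
\end{enumerate}
\end{defn}

The property persists when $\theta$ is decreased. In the geometric applications $\nu$ is $b$-spread at $(\xi,r)$ for some $b\le v$, and $\delta\approx r^{1+\tau}$. Then (a) holds with
\begin{equation}\label{theta}
\theta=\frac{v+\tau b}{1+\tau},
\end{equation}
because $\theta\ge b$ and $(u/r)^b=r^{-v}u^\theta\,(r^{1+\tau}/u)^{\theta-b}$.

\begin{thm}\label{JB}
Let $U_1,U_2,\dots$ be $\theta$-accessible and $E=\bigcap_kU_k$. Then $\dimH E\ge\theta$. More precisely, let $0<\sigma<\theta$, let $W$ be open, and let $\mu$ be a $v$-Frostman measure carried by $L\cap W$. Then
\begin{equation}\label{content}
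\Hc^\sigma(E\cap W)\ge\Big(\sup_{x\in Z}\int d(\eta,x)^{-\sigma}\,d\mu(\eta)\Big)^{-1}>0.
\end{equation}
\end{thm}

\begin{proof}
Put $w=v-\theta+\sigma$, so that $\sigma\le w<v$.

\textbf{Step 1.} Fix $\xi\in L$ and $k$, and let $r,\delta,\nu$ be as in Definition \ref{access} for $U_k$. Split $\supp\nu$ into finitely many Borel pieces $Z_j$ of diameter at most $\delta$. Let $\lambda_j$ be the measure given by (b) at a point of $Z_j$, and put $m_r=\sum_j\nu(Z_j)\lambda_j$. This measure is carried by $L\cap U_k\cap B(\xi,2Cr)$. Only pieces inside $B(x,u+2C\delta)$ contribute to the mass of $B(x,u)$, so
\[
m_r(B(x,u))\lesssim r^{-v}(u+\delta)^\theta\min\{1,(u/\delta)^v\}\lesssim r^{-v}u^\theta\qquad(u>0).
\]
In particular $m_r$ is $v$-Frostman, with a constant depending on $r$ and $\delta$. Moreover, uniformly in $r$ and $x$,
\begin{equation}\label{dom}
\int d(\eta,x)^{-\sigma}\,dm_r(\eta)\lesssim d(\xi,x)^{-w}.
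\end{equation}
Indeed, if $d(\xi,x)\ge4Cr$, the integrand is at most $2^\sigma d(\xi,x)^{-\sigma}\lesssim d(\xi,x)^{-w}$. Otherwise $m_r$ is carried by $B(x,6Cr)$, and by \eqref{annuli} the integral is $\lesssim r^{-v+\theta-\sigma}=r^{-w}$.

\textbf{Step 2.} The supremum in \eqref{content} is finite by \eqref{annuli}. Suppose \eqref{content} fails for a cover of $E\cap W$ by balls $B(x_i,r_i)$. Put
\[
P(\eta)=\sum_i\frac{r_i^\sigma}{d(\eta,x_i)^\sigma},\qquad
Q(\eta)=\sum_i\frac{r_i^\sigma}{d(\eta,x_i)^w}.
\]
Then $P\ge1$ on $E\cap W$, while $\int P\,d\mu<c$ for some $c<1$. By \eqref{annuli}, $Q$ is integrable for every $v$-Frostman measure, in particular for $\mu$. So the set
\[
G=\{\xi\in L:P(\xi)<c,\ Q(\xi)<\infty\}
\]
meets $W$.

Let $\xi\in G$, fix $k$, and take the measures $m_r$ of Step 1. Since $Q(\xi)<\infty$, no $x_i$ equals $\xi$, and \eqref{dom} allows us to apply dominated convergence to the sum over $i$:
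\[
\int P\,dm_r\longrightarrow P(\xi)<c\qquad(r\to0).
\]
As $Q<\infty$ holds $m_r$-almost everywhere, $G\cap U_k$ meets $B(\xi,2Cr)$ for small $r$. Thus each $U_k\cap\overline G$ is dense in the compact set $\overline G$. By Baire's theorem so is $E\cap\overline G$, which therefore meets $W$. But $P$ is lower semicontinuous, so $P\le c<1$ on $\overline G$. This contradiction proves \eqref{content}.

For the bound on the dimension, take $W=Z$ and let $\mu$ be any one of the measures $m_r$.
\end{proof}

\subsection{Large intersections}
Although we do not need it below, we note that transference from balls to arbitrary open sets (compare \cite{KR,Per,EB,He}) follows at once.

\begin{cor}\label{mtp}
Let $\mu$ be a measure on $Z$ with $\mu(B(x,u))\approx u^D$ for $u\le\diam Z$, and let $0<\theta\le D$. Let $B_j$ be balls of radii $r_j\to0$ with $\mu(\limsup B_j)=1$. Let $F_j\subset B_j$ be open sets carrying measures $\nu_j$ with $\nu_j(B(x,u))\lesssim r_j^{-D}u^\theta$ for all $j,x,u$. Then for $0<\sigma<\theta$ and every open ball $W$ of radius $R\le\diam Z$,
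\[
\Hc^\sigma(W\cap\limsup F_j)\gtrsim R^\sigma.
\]
The same holds for a countable intersection of such limsup sets.
\end{cor}

\begin{proof}
Take $v=D$ and $L=\limsup B_j$, or the intersection of these sets if there are several families. Each $\bigcup_{j\ge k}F_j$ is $\theta$-accessible. For (a), take $B_j\ni\xi$ and $r=r_j$, and restrict $\nu_j$ to a compact subset of $F_j$ of mass at least $1/2$. For (b), restrict $\mu$ to $B(\zeta,\delta)$, with $\delta$ so small that these balls lie in $F_j$. Now apply \eqref{content} and \eqref{annuli} to the restriction of $\mu$ to $W$.
\end{proof}

\begin{rem}
Corollary \ref{mtp} is a substitute for the auxiliary result \cite[Theorem 3.1]{GN}, which we do not reprove because it needs amending. That result assigns the dimension $(D+\beta)/\alpha$ to sets $F_j$ consisting essentially of $r_j^{-\beta}$ balls of radius $r_j^\alpha$. Some condition on how these balls are spread is necessary. On the flat $2$-torus, for each $r=2^{-i}$, take the balls of radius $r$ centred on $r\mathbb Z^2$, and in each an $r^4\times r^6$ rectangle. The formula gives $2/3$, while the covering bound gives at most $1/2$. (The printed definition of $\alpha$ only asks that the small balls be centred in $F_j$. Read literally, it is met on the torus by one ball of the same area as $F_j$, and the hypothesis $\beta>0$ of that theorem fails.)
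\end{rem}

\section{Shrinking targets and spiral traps}\label{sec:geo}

We apply Theorem \ref{JB} with $Z=\partial X$ and $L=L_\Gamma$. A connected submanifold $N\subset M$, possibly with boundary, is \emph{convex} if its lifts to $X$ are convex. We fix a lift $\tilde N$, with stabiliser $\Gamma_N\simeq\pi_1(N)$, and write $\Lambda_N$ and $v_N$ for the limit set and critical exponent of $\Gamma_N$. In the setting of Theorems \ref{intro:target} and \ref{intro:spiral} one may treat each component of $N$ separately, and $v_\Gamma=n-1$, while $v_N=s-1$ if $s\ge1$.

Spiral traps require no assumption on $\Gamma$. For shrinking targets we use the following one, which every closed manifold satisfies.

\begin{defn}\label{full}
The group $\Gamma$ has \emph{full growth} if its limit set is $\partial X$, the series $\sum_{g\in\Gamma} e^{-v_\Gamma|g|}$ diverges, and $X$ has a cocompact discrete group of isometries with critical exponent $v_\Gamma$.
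\end{defn}

In this case the normalised $v_\Gamma$-dimensional Hausdorff measure $\mu$ on $\partial X$ satisfies
\begin{equation}\label{regular}
\mu(B(\xi,u))\approx u^{v_\Gamma}\quad(0<u\le1),\qquad\mu(L_\Gamma)=1.
\end{equation}
The first fact is the theorem of Sullivan and Coornaert \cite{Sul79,Coo} for the cocompact group. The second is trivial for closed $M$, where $L_\Gamma=\partial X$. In general it follows from \cite[Th\'eor\`eme 1.7]{Rob}: when the series diverges, every $\Gamma$-conformal density of dimension $v_\Gamma$ is carried by $L_\Gamma$. The Hausdorff measures of the visual metrics form such a density.

\subsection{Dimension estimates}

\begin{thm}\label{spiral}
Let $M$ be complete with curvature at most $-1$, and let $N$ be a compact convex submanifold with $\pi_1(N)\ne1$. For all $\epsilon>0$ and $\tau\ge0$,
\[
\dimH S_N^\tau=\frac{v_\Gamma+\tau v_N}{1+\tau}.
\]
\end{thm}

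\begin{proof}
\textbf{Lower bound.} The group $\Gamma_N$ is infinite and cocompact on $\tilde N$, so it is either non-elementary or generated by one hyperbolic isometry. We may assume $v_\Gamma>0$, and then $\Gamma$ is non-elementary. Lemma \ref{bj} gives a $v$-Frostman measure $\mu$ on $L_\Gamma$ and a $b$-Frostman measure $\nu_0$ on $\Lambda_N$, with $b\le v$ and $(v,b)$ as close as we wish to $(v_\Gamma,v_N)$. If $v_N=0$, we instead take $b=0$ and let $\nu_0$ be uniform on two points of $\Lambda_N$.

Let $U_k$ be the open set of $\eta$ such that, for some $T>k$, the segment $[\eta_T,\eta_{(1+\tau)T}]$ lies in the open $\epsilon$-neighbourhood of a lift of $N$. Then $S_N^\tau=\bigcap_kU_k$. By Theorem \ref{JB} it suffices to show that $U_k$ is $\theta$-accessible for the $\theta$ of \eqref{theta}.

Let $\xi\in L_\Gamma$. There are arbitrarily large $t>k$ and $g\in\Gamma$ with $\rho(\xi_t,go)\lesssim1$. Put $r=e^{-t}$. Lemma \ref{copy}, applied to $\nu_0$, gives a measure $\nu$ on $g\Lambda_N$ that is $b$-spread at $(\xi,r)$.

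Let $\zeta\in\supp\nu$. By \eqref{thin}, $\zeta_t$ is at bounded distance from $\xi_t$, hence from a point of $g\tilde N$. The ray from that point to $\zeta$ lies in $g\tilde N$ by convexity. Asymptotic rays approach each other exponentially fast, so there is a constant $t_0\ge0$ such that
\[
\rho(\zeta_{t'},g\tilde N)<\epsilon/2\qquad\text{for all }t'\ge T:=t+t_0.
\]
Since $N$ is compact, these points $\zeta_{t'}$ are at bounded distance from $\Gamma o$. So for every $\delta\le e^{-T}$, Lemma \ref{copy}, applied to $\mu$, gives a measure on $L_\Gamma$ that is $v$-spread at $(\zeta,\delta)$, with a constant $C$ independent of $t$, $\zeta$ and $\delta$. Choose
\[
\delta=\min\{1,\epsilon/(2C)\}\,e^{-(1+\tau)T}\approx r^{1+\tau}.
\]
By \eqref{thin}, the ray to any point of $B(\zeta,C\delta)$ stays within $\epsilon/2$ of the ray to $\zeta$ up to time $(1+\tau)T$. So this ball lies in $U_k$, and (a) and (b) hold.

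\textbf{Upper bound.} Let $j\in\mathbb N$, and suppose that $\xi_t$ and $\xi_{(1+\tau)t}$ are within $\epsilon$ of the same lift of $N$ for some $t\in[j,j+1]$. These points are at bounded distance from $go$ and $gho$ respectively, for some $g\in\Gamma$ and $h\in\Gamma_N$. Then
\[
|g|\le j+O(1),\qquad|h|\le\tau j+O(1),\qquad d(\xi,gho)\lesssim e^{-(1+\tau)j}.
\]
There are at most $e^{(v_\Gamma+\tau v_N)j+o(j)}$ such pairs $(g,h)$, and the covering bound applies.
\end{proof}

\begin{thm}\label{target}
Let $M$ be complete with curvature in $[-a^2,-1]$, and let $\Gamma$ have full growth. Let $N$ be a convex submanifold of dimension $0\le s<n$ which is compact, or complete without boundary and of finite volume. For all $\tau\ge0$,
\[
\frac{v_\Gamma+\tau s}{1+\tau}\le\dimH E_N^\tau\le\frac{v_\Gamma+\tau s}{1+\tau/a}.
\]
The lower bound holds for every convex $N$ of dimension $s$, and with $C=1$ in the definition of $E_N^\tau$.
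\end{thm}

\begin{proof}
Let $Y=\Gamma\tilde N$ be the preimage of $N$ in $X$.

\textbf{Lower bound.} Let $U_k$ be the open set of $\eta$ with $\rho(\eta_T,Y)<e^{-\tau T}$ for some $T>k$. By Theorem \ref{JB} it suffices to show that $U_k$ is $\theta$-accessible, with $v=v_\Gamma$ and $b=s$ in \eqref{theta}.

Let $\omega\in\partial X$ be the endpoint of a ray normal to $\tilde N$ at an interior point. By continuity there are a closed $s$-disc $\Delta\subset\tilde N$ about that point and an open neighbourhood $V\subset\overline X\setminus\Delta$ of $\omega$ with the following property: for $y\in V$ and distinct $q,q'\in\Delta$, the line $(yq)$ meets the segment $[q,q']$ at an angle between $\pi/6$ and $5\pi/6$. Since $\exp_q^{-1}$ is $1$-Lipschitz,
\begin{equation}\label{trans}
\rho(q',(yq))\ge\tfrac12\rho(q,q')\qquad(y\in V,\ q,q'\in\Delta).
\end{equation}
Every $\Gamma$-orbit in $\overline X$ accumulates at the limit point $\omega$. Hence finitely many translates $fV$, $f\in\Gamma$, cover $\overline X$.

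Let $\xi\in L_\Gamma$. Take arbitrarily large $t$ and $g\in\Gamma$ with $\rho(\xi_t,go)\lesssim1$, and put $r=e^{-t}$. Replacing $g$ by $gf$ for one of the finitely many $f$, we may assume that $g^{-1}o\in V$. For $q\in\Delta$ let $\zeta(q)$ be the endpoint of the ray from $o$ through $gq$. This ray reaches $gq$ at a time $T(q)=t+O(1)$. By \eqref{thin} and \eqref{trans},
\[
d(\zeta(q),\xi)\lesssim r,\qquad
\tfrac12\rho(q,q')\le\rho\big(\zeta(q)_{T(q')},gq'\big)\lesssim r^{-1}d(\zeta(q),\zeta(q')).
\]
So the image $\nu$ of the normalised volume of $\Delta$ under $q\mapsto\zeta(q)$ is $s$-spread at $(\xi,r)$. In particular $s\le\dimH\partial X=v_\Gamma$.

Put $\delta=\kappa r^{1+\tau}$, with $\kappa>0$ a small constant. If $\eta\in B(\zeta(q),\delta)$ and $T=T(q)$, then \eqref{thin} gives $\rho(\eta_T,gq)\le e^T\delta<e^{-\tau T}$. Thus $B(\zeta(q),\delta)\subset U_k$ for large $t$. By \eqref{regular}, the restriction of $\mu$ to this ball is the measure required in (b).

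\textbf{Upper bound.} The points of $\Gamma o$ are uniformly separated, and the cocompact group shows that balls of radius $j$ in $X$ have volume at most $e^{v_\Gamma j+o(j)}$, uniformly in the centre. Hence, with $\tilde y$ a lift of $y$,
\[
\vol_s(Y\cap B(o,j))=\int_N\#\big(\Gamma o\cap B(\tilde y,j)\big)\,dy\le e^{v_\Gamma j+o(j)}.
\]
A ball of radius $u\le1$ centred on $Y$ meets $Y$ in volume $\gtrsim u^s$. This follows from Euclidean comparison if $N$ has no boundary, and from compactness and convexity otherwise.

It is enough to treat a fixed $C\in\mathbb N$. Put $\delta=e^{-\tau j}$. By the above, a maximal $\delta$-separated subset of $Y\cap B(o,j+1+C)$ has at most $e^{(v_\Gamma+\tau s)j+o(j)}$ points. If $\rho(\xi_t,Y)\le Ce^{-\tau t}$ with $t\in[j,j+1]$, then $\xi_t$ is within $(C+1)\delta$ of one of them. If $\xi_t$ and $\eta_{t'}$ are this close to the same point, then $|t-t'|\lesssim\delta$, so $\rho(\xi_t,\eta_t)\lesssim\delta$. By \eqref{fat}, $d(\xi,\eta)\lesssim e^{-(1+\tau/a)j}$, and the covering bound applies.
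\end{proof}

\begin{rem}\label{hyp}
We compare the hypotheses with those of \cite{GN}.
\begin{enumerate}
\item Theorem \ref{spiral} is \cite[Theorem 4.9]{GN} without its orbit counting hypothesis and lower curvature bound. As in the proof given there, $\pi_1(N)$ is non-trivial and each sojourn takes place near a single lift. Both conventions are needed. The set $S_N^\tau$ is empty if $N$ is a point and $\tau>0$, and every geodesic stays in $B(N,\epsilon)$ if $\epsilon>\diam M$.

\item In \cite[Theorem 4.10]{GN} one assumes that the limit set is $\partial X$, that a cocompact group exists, and an orbit count which implies the divergence in Definition \ref{full}. The equality of the two critical exponents is asserted and used in the proof of \cite[Theorem 4.5]{GN}, on which that theorem rests. We have listed it as a hypothesis instead. It cannot be avoided: for a closed totally geodesic hypersurface in constant curvature $-1$, the set $E_N^\tau\subset L_\Gamma$ has dimension at most $v_\Gamma$, so the lower bound for $\tau>0$ forces $v_\Gamma=n-1$.

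\item The same proof covers a fundamental domain of $N$ by finitely many balls. Our finiteness assumption on $N$ takes the place of this. The assumptions on $\pi_1(N)$ in \cite[Theorem 4.10]{GN} are not needed.
\end{enumerate}
\end{rem}

\subsection{Countably many targets and traps}
We finish with the counterpart of \cite[Theorem 4.11]{GN}.

\begin{thm}\label{simul}
Let $M$ be as in Theorem \ref{target}. Let $\{N_i\}$ be a countable family of submanifolds as in Theorem \ref{spiral}, let $\{N_j'\}$ be a countable family of convex submanifolds of positive codimension, and let $\tau_i,\tau_j'\ge0$. Then, even with $C=1$ in the definition of the sets $E^{\tau}_{N}$,
\[
\dimH\Big(\bigcap_iS_{N_i}^{\tau_i}\cap\bigcap_jE_{N_j'}^{\tau_j'}\Big)\ge
\min\Big\{\inf_i\frac{v_\Gamma+\tau_iv_{N_i}}{1+\tau_i},\ \inf_j\frac{v_\Gamma+\tau_j'\dim N_j'}{1+\tau_j'}\Big\}.
\]
One of the two families may be empty.
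\end{thm}

\begin{proof}
In the proof of Theorem \ref{spiral} we may now take $v=v_\Gamma$ and the measure $\mu$ of \eqref{regular}. For any positive $\theta$ below the right-hand side, all the open sets $U_k$ of the two proofs are then $\theta$-accessible, with the same $L$ and $v$. Apply Theorem \ref{JB} to all of them together.
\end{proof}

\end{document}
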